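\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rp}{\mathbf{R}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\FOC}{\mathrm{FOC}}
\newcommand{\SFOC}{\mathrm{SFOC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\da}{\delta}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\renewcommand{\phi}{\varphi}

\title[Sophisticated quasi-hyperbolic discounting]{The empirical content of sophisticated quasi-hyperbolic discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which consumption paths can a sophisticated quasi-hyperbolic consumer generate? For three periods with distinct consumption levels, I determine exactly where the first-order test answers this question. It fails only for hump-shaped paths at certain prices, and on an open set of such data I obtain the correct test. That test shows that the model has no Afriat theorem: for every horizon of at least three periods, the set of rationalizable data is not semialgebraic, nor definable in any o-minimal structure. From four periods on, the first-order test is not even necessary. In the abstract two-period model, the test becomes NP-complete once a first-period choice may be observed twice.
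\end{abstract}

\maketitle

\section{Introduction}

A present-biased consumer who understands her bias plays a game against her later selves. Survey data record a single play of that game: the prices she faced and what she consumed. This paper asks which such records are consistent with equilibrium.

Consider Beth, who divides her wealth among three periods. Her first self would like to take resources from the second, whom she regards as wasteful. She holds back because the second self passes part of any cut on to the third period. A first-order condition says that this threat deters small deviations. But third-period consumption cannot fall below zero, so if it is already low the threat may not deter a large deviation. Rationalizability should therefore depend on the levels of consumption. The first-order tests use only their ranking.

Blow, Browning and Crawford \cite{BBC} proposed the first-order test. Echenique and Tserenjigmid \cite{ET} (henceforth ET) showed that it accepts data that are not equilibrium outcomes. Their example has constant consumption, and they leave the characterization of equilibrium rationalizability open.

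I first locate the gap. With three periods and distinct consumption levels, the first-order test is correct except on an explicit set $H$ of hump-shaped data. At every price vector occurring in $H$, it accepts an open set of paths that no equilibrium generates (Theorem~\ref{thm:ordinal}). I then give necessary conditions and sufficient conditions on $H$, and an exact test on a part of $H$ with nonempty interior (Theorem~\ref{thm:cardinal}).

One would like to go on to a finite system of inequalities, in the manner of Afriat, that characterizes the model. The main result is that none exists (Theorem~\ref{thm:nofinite}). Even at one fixed price vector, the boundary of the rationalizable set has infinitely many flat faces. The impossibility extends to every longer horizon, where the first-order test also rejects true equilibrium outcomes (Theorem~\ref{thm:long}). Finally, ET characterize sophistication in an abstract model when no first-period choice is repeated. I show that allowing each to occur twice makes the problem NP-complete (Theorem~\ref{thm:np}).

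The results are stated in Sections~\ref{sec:three}--\ref{sec:abstract}. Section~\ref{sec:discussion} says what remains open, and Section~\ref{sec:proofs} has the proofs.

\subsection*{Related Literature}
The model and the notions of rationalizability are taken from ET. Their first theorem states that $\EQ\subseteq\SFOC\subsetneq\FOC$, in the notation below, and that the two first-order tests agree when consumption levels are distinct. They also separate $\SFOC$ from $\EQ$ using many observations. The journal version \cite{ET25}, of which I have seen only the abstract, likewise reports that the stronger first-order test is too lax. So I do not claim the bare fact $\SFOC\neq\EQ$ as new.

First-order conditions do characterize utility maximization \cite{Afriat} and exponential discounting \cite{Browning}. Building a piecewise linear utility and then smoothing it follows \cite{Afriat,CR}. The use of semialgebraic sets to describe testable implications is due to Brown and Matzkin \cite{BM}.

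That backward induction destroys concavity goes back to Peleg and Yaari \cite{PY}. Harris and Laibson \cite{HL} derive the quasi-hyperbolic Euler equation and discuss non-monotone consumption functions, which drive part of Theorem~\ref{thm:long}. The construction of Markov equilibria through monotone savings is standard; see \cite{Leininger}. De Clippel and Rozen \cite{dCR} prove hardness results for other theories of choice with limited data.

\section{Quasi-hyperbolic consumption in three periods}\label{sec:three}

Let $\mathcal U_+$ be the set of increasing, strictly concave, $C^2$ functions $u:\Rp_+\to\Rp$. A consumer is a triple $(u,\beta,\da)\in\mathcal U_+\times(0,1)\times(0,1]$. She has wealth $m$ and faces prices $p\in\Rp^3_{++}$. Agent~1 chooses $c_1\in[0,m/p_1]$. Agent~2 then spends the remainder on $(c_2,c_3)\ge0$ to maximize $u(c_2)+\beta\da u(c_3)$. Agent~1 foresees this response and maximizes $u(c_1)+\beta\da u(c_2)+\beta\da^2u(c_3)$. Throughout, write
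\[
r=p_1/p_2,\qquad R=p_2/p_3,\qquad \sigma=R/r,\qquad \tau=1/r .
\]

\subsection{Data and rationalizability}
A \df{dataset} is a pair $(x,p)$ of strictly positive vectors, with $m=p\cdot x$. It belongs to $\EQ$ if $x$ is a subgame-perfect equilibrium outcome for some consumer. It belongs to $\FOC$ if, for some consumer, some $\mu_2\in(0,1)$ and $\mu_3=1$,
\begin{equation}\label{eq:foc}
\frac{u'(x_t)}{u'(x_{t+1})}=\da\,\frac{p_t}{p_{t+1}}\,\bigl[1-(1-\beta)\mu_{t+1}\bigr],\qquad t=1,2 .
\end{equation}
It belongs to $\SFOC$ if, in addition, $\mu_2$ can be taken to be the marginal propensity to consume implied by $u$, namely $\beta\da R^2u''(x_3)/[u''(x_2)+\beta\da R^2u''(x_3)]$.

Let $D$ be the set of datasets with $x_1,x_2,x_3$ distinct. ET (Section~2.3) prove that $D\cap\FOC=D\cap\SFOC$. This is the only result of theirs that I use.

\subsection{Where the first-order test is correct}
Define the set of \df{humps}
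\[
H=\{(x,p)\in D:\ x_2>\max\{x_1,x_3\}\ \text{ and }\ R>r>1\}.
\]

\begin{theorem}\label{thm:ordinal}\leavevmode
\begin{enumerate}
\item For $(x,p)\in D\setminus H$, membership in $\EQ$, membership in $\FOC$, and the following condition on prices are equivalent.
\[
\begin{array}{c|c}
\text{ranking}&\text{condition}\\ \hline
x_1>x_2>x_3&\text{none}\\
x_3>x_2>x_1&r>1,\ R>1\\
x_3>x_1>x_2&R>r,\ rR>1\\
x_1>x_3>x_2&R>r,\ R>1\\
x_2>x_1>x_3&r>1\\
x_2>x_3>x_1&r>1,\ rR>1
\end{array}
\]
\item $H\subseteq\SFOC$. Fix any $p$ with $R>r>1$, and either ranking in which $x_2$ is highest. Among paths with that ranking, both those in $\EQ$ and those not in $\EQ$ form sets with nonempty interior.
\end{enumerate}
\end{theorem}

On $D$, then, the first-order test is the best test that uses only prices and the ranking of consumption, and no test of that kind is exact. The proof also shows that, when $R\ne r$, the data in $D\setminus H$ that pass the test already satisfy the Euler equations of exponential discounting. So, apart from the knife-edge case $R=r$, the first-order test credits present bias with extra explanatory power only on $H$, which is where the test is unreliable.\footnote{The first-order test accepts every ranking exactly when $R>r>1$. The third part of ET's first theorem has $r>R>1$ in its place; by rows three and four, that inequality should be reversed.}

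\subsection{A test for humps}
Suppose $R\ge r>1$. For $K>1$, define $P=P_K$ on $[1,\infty)$ by
\begin{equation}\label{eq:P}
(\la-\tau)P(\la)=1+(\sigma-\la)^+P(K\la).
\end{equation}
The recursion stops once its argument reaches $\sigma$, so $P(\la)$ is a finite sum. Put
\[
A_K=(\sigma-1/K)P_K(1),\qquad B_K=(\sigma-1)P_K(K).
\]

\begin{theorem}\label{thm:cardinal}
Let $(x,p)\in D$, with $x_2>\max\{x_1,x_3\}$ and $R\ge r>1$.
\begin{enumerate}
\item If $(x,p)\in\EQ$, then
\begin{equation}\label{eq:nec}
(\sigma-1)\Bigl(x_2-\frac{m}{p_1+p_2}\Bigr)<(1-\tau)x_3 .
\end{equation}
\item We have $(x,p)\in\EQ$ if
\begin{equation}\label{eq:suf}
\min\{x_1,x_3\}>A_K(x_2-x_1)+B_K(x_1-x_3)^+
\end{equation}
for some $K>1$, where we require $K<r$ in the case $x_1<x_3$.
\item Suppose $x_3<x_1$ and $p_1(x_2-x_1)\ge6(p_2x_2+p_3x_3)$. Then $(x,p)\in\EQ$ if and only if \eqref{eq:suf} holds for some $K>1$.
\end{enumerate}
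\end{theorem}

For example, $x=(2,4,1)$ at prices $p=(8,4,1)$ lies in $\SFOC$. It is not in $\EQ$, because \eqref{eq:nec} would require $5/4<1/2$. The same holds for all nearby data.

To interpret the test, note that $K$ stands for $1/(\beta\da R)$. The number $P(\la)$ is the amount of period-3 consumption that must be at stake to offset one unit of Agent~1's gain from deviating, when period-2 marginal utility is $\la$. It is defined recursively because one utility function serves in all periods. A range of consumption that deters Agent~1 when $c_3$ falls through it may tempt her when $c_2$ falls through it, and this calls for a further deterrent.

\subsection{There is no finite test}
An \df{o-minimal structure} is a family of subsets of the spaces $\Rp^n$, called definable, with three properties. It contains the semialgebraic sets; it is closed under Boolean operations, products and projections; and every definable subset of $\Rp$ is a finite union of points and intervals. The semialgebraic sets form such a structure, by the Tarski--Seidenberg theorem. So do the sets defined by first-order formulas in polynomials and the exponential function \cite{Wilkie}.

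\begin{theorem}\label{thm:nofinite}
Let $p^*=(11000,110,1)$. The set $\{x:(x,p^*)\in\EQ\}$ is not definable in any o-minimal structure. In particular, $\EQ$ is not semialgebraic.
\end{theorem}

Suppose a test asks for finitely many unknowns, such as utility levels, derivatives, discount factors or off-path consumption levels, that satisfy finitely many inequalities. The inequalities may involve polynomials, real powers, logarithms and exponentials, and may be combined with any connectives and real quantifiers. The data that pass form a definable set. By Theorem~\ref{thm:nofinite}, the test does not characterize the model. Thus no finite amendment of the first-order approach can succeed.

\section{More than three periods}\label{sec:long}

With $T$ periods, Agent $t<T$ chooses $c_t\ge0$ out of the remaining wealth to maximize $u(c_t)+\beta\sum_{k>t}\da^{k-t}u(c_k)$, and what is left is consumed in period $T$. Let $\EQ_T$ be the set of datasets that are subgame-perfect outcomes for some consumer. Let $\FOC_T$ be the set of datasets that satisfy \eqref{eq:foc} for all $t<T$, with $\mu_t\in(0,1)$ for $t<T$ and $\mu_T=1$.

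\begin{theorem}\label{thm:long}
Let $T\ge4$.
\begin{enumerate}
\item $\EQ_T\not\subseteq\FOC_T$.
\item $\FOC_T\setminus\EQ_T$ has nonempty interior.
\item $\EQ_T$ is not definable in any o-minimal structure.
\end{enumerate}
\end{theorem}

The first statement holds because $\mu_t>0$ is not an implication of the model. With a negative marginal propensity to consume, consumption can rise over time at a zero interest rate, which $\FOC_T$ forbids. So the inclusion $\EQ\subseteq\FOC$ is special to three periods.

\section{The abstract model of two-period choice}\label{sec:abstract}

Let $X=X_1\times X_2$ be finite. For $B\subseteq X$, let $B(x_1)$ be the set of elements of $B$ with first coordinate $x_1$. A dataset is now a finite list of pairs $(\mathbf x^k,B^k)$ with $\mathbf x^k\in B^k\subseteq X$. It is \df{sophisticated rationalizable} if there are weak orders $\succsim_1,\succsim_2$ on $X$ such that, for every $k$,
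\[
\max\Bigl(\bigcup_{x_1}\max\bigl(B^k(x_1),\succsim_2\bigr),\succsim_1\Bigr)=\{\mathbf x^k\}.
\]
ET (Section~3.4) characterize this property by an acyclicity axiom when the first-period choices $x_1^k$ are all different. For general data they give necessary conditions.

\begin{theorem}\label{thm:np}
Deciding sophisticated rationalizability is NP-complete, even if each first-period action is chosen in exactly two observations.
\end{theorem}

Unless $\mathrm{NP}=\mathrm{coNP}$, their characterization therefore cannot be extended by axioms whose violations have certificates checkable in polynomial time, as revealed-preference cycles do.

\section{Discussion and conclusion}\label{sec:discussion}

The search for a finite characterization of the sophisticated quasi-hyperbolic model has a negative answer at every horizon $T\ge3$. Theorem~\ref{thm:nofinite} does not say that individual datasets cannot be tested. Theorems~\ref{thm:ordinal} and~\ref{thm:cardinal} settle many of them.

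I do not have an exact test everywhere. On the part of $H$ not covered by Theorem~\ref{thm:cardinal}(3), there is a gap between \eqref{eq:nec} and \eqref{eq:suf}. The exact test, and hence the prices $p^*$, require high interest rates, although the failure of the first-order test occurs whenever $R>r>1$. I have not treated ties in consumption, and I give no exact test for $T\ge4$.

\section{Proofs}\label{sec:proofs}

\subsection{Agent 1's problem}
Fix a consumer, and write $\phi=u'>0$, $K=1/(\beta\da R)$ and $s=1/K$. Let $C(\la)$ solve $\phi(C)=\la$, with $C(\la)=0$ if $\phi(0)\le\la$. By the Kuhn--Tucker conditions, Agent~2's responses are the pairs
\[
(c_2,c_3)=\bigl(C(\la),C(K\la)\bigr).
\]
The response is unique, continuous and nondecreasing in wealth. A marginal unit of wealth is worth $\beta\da\la/p_2$ to Agent~1 if Agent~2 spends it in period 2, and $\da\la/p_2$ if she spends it in period 3. Considering small deviations in both directions, an equilibrium outcome $x\gg0$ therefore satisfies
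\begin{equation}\label{eq:weak}
\frac{\phi(x_1)}{\phi(x_2)}=d_1r,\qquad\frac{\phi(x_2)}{\phi(x_3)}=d_2R,\qquad 0<d_2\le d_1\le1 ,
\end{equation}
with $d_2=\beta\da$ and $d_1\in[\beta\da,\da]$. This does not require a differentiable response.

If $u''<0$, then Agent~1's payoff $U(c_1)$ is continuous and, except at finitely many points,
\begin{equation}\label{eq:U}
U'(c_1)=\phi(c_1)-\da r\theta\la,\qquad\theta\in[\beta,1].
\end{equation}
Where the response takes the form $c_3=g(c_2)$, we have $\theta=(\beta p_2+p_3g')/(p_2+p_3g')$, which is increasing in $g'$. This is the Euler equation used in \cite{HL,BBC,ET}.

For $c$ with $p\cdot c=m$, let $G(c)$ be $R$ times Agent~1's gain from $c$ over $x$. The budget constraint reads $R(c_1-x_1)=\sigma(x_2-c_2)+\tau(x_3-c_3)$, and $R\beta\da=s$. Hence
\begin{equation}\label{eq:G}
G(c)=R\int_{x_1}^{c_1}(\phi-1)+\int_{c_2}^{x_2}(\sigma-s\phi)-\int_{c_3}^{x_3}(s\da\phi-\tau).
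\end{equation}
This identity also holds for piecewise linear $u$.

\subsection{Proof of Theorem~\ref{thm:ordinal}}
The proof uses Theorem~\ref{thm:cardinal}, which is proved independently below. Say that $(d_1,d_2)$ \emph{fits} if the numbers $(d_1d_2rR,\,d_2R,\,1)$ are ranked strictly oppositely to $(x_1,x_2,x_3)$. A dataset in $D$ is in $\FOC$ if and only if some pair with $0<d_2<d_1<1$ fits. For the ``if'' direction, take $\da=1$, $\beta=d_2$ and $\mu_2=(1-d_1)/(1-d_2)$.

\emph{The table is necessary.} Under either $\EQ$ or $\FOC$, some pair with $0<d_2\le d_1\le1$ fits. Then $x_1<x_2$ implies $r>1$, $x_2<x_3$ implies $R>1$, and $x_1<x_3$ implies $rR>1$. Also $x_2<\min\{x_1,x_3\}$ implies $d_1r<1<d_2R$, so $R>r$.

\emph{The table implies $\FOC$.} In rows 1--4, and in rows 5--6 when $R<r$, some pair $(d,d)$ with $d\in(0,1]$ fits. Take $d$ small in row 1 and $d=1$ in row 2. Take $d$ slightly above $(rR)^{-1/2}$ in rows 3 and 6, slightly above $1/R$ in row 4, and slightly above $1/r$ in row 5. Fitting is an open condition, so these data are in $\FOC$. In rows 5--6 with $R\ge r>1$, take $d_1\in(1/r,1)$, with $d_2$ small in row 5 and slightly below $1/R$ in row 6. In particular $H\subseteq D\cap\FOC\subseteq\SFOC$.

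\emph{Outside $H$, the table implies $\EQ$.} Suppose first that $(d,d)$ fits. Let $\da=d$, take $\beta<1$ close to $1$, and set
\[
\theta_0=\frac{\beta p_2+p_3}{p_2+p_3},\qquad a_3=1,\qquad a_2=\beta dR,\qquad a_1=dr\theta_0a_2 .
\]
The $a_t$ are ranked oppositely to the $x_t$, with gaps that stay bounded away from zero as $\beta\to1$. So there is a smooth $\phi>0$ with $\phi'<0$ and $\phi(x_1)=a_1$ such that
\[
\phi(c)=a_te^{-(c-x_t)}\quad\text{for }|c-x_t|\le\log(1/\beta),\quad t=2,3 .
\]
Agent~2 responds to $x_1$ with $(x_2,x_3)$, and $\theta=\theta_0$ whenever $\beta a_2<\la<a_2/\beta$. Outside this range, $\theta\in[\beta,1]$. Thus $\theta\la\ge\theta_0a_2$ when $\la>a_2$, and $\theta\la\le\theta_0a_2$ when $\la<a_2$. By \eqref{eq:U}, $U$ increases up to $x_1$ and decreases afterwards.

The remaining case is rows 5--6 with $R=r>1$. There $B_K=0$, and $A_K=(1-1/K)/(1-\tau)\to0$ as $K\downarrow1$, so Theorem~\ref{thm:cardinal}(2) applies.

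\emph{The interiors in part (2).} Fix $K\in(1,r)$. Inequality \eqref{eq:suf} holds for all paths close enough to $(1,1,1)$. Inequality \eqref{eq:nec} fails whenever $x_1/x_2$ and $x_3/x_2$ are small enough. \qed

\subsection{Proof of Theorem~\ref{thm:cardinal}}

\subsubsection*{Part 1}
Take a rationalization. Then $K=\phi(x_3)/\phi(x_2)>1$. As $c_1$ rises from $x_1$, the response $c_2$ falls continuously from $x_2$ to $0$. So some deviation has $c_1=c_2=y$, where $x_1<y\le m/(p_1+p_2)$.

Normalize $\phi(y)=1$. Then $\phi>1$ on $(x_1,y)$ and $\phi\le1$ on $(y,x_2)$. Since $c_2>0$, also $\phi\le K$ on $(c_3,x_3)$. By \eqref{eq:G},
\[
0\ge G(c)>(\sigma-s)(x_2-y)-(1-\tau)(x_3-c_3)\ge(\sigma-1)(x_2-y)-(1-\tau)x_3 ,
\]
which gives \eqref{eq:nec}.

\subsubsection*{Part 2}
Let $K$ satisfy the hypothesis, and set $\da=1$ and $\beta=1/(KR)$. I construct a $C^\infty$ utility with $u''<0$ for which $x_1$ is the unique maximizer of $U$ and $U''(x_1)<0$. Call such a rationalization \emph{regular}.

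\emph{Step 1: a step function.} Let $N\ge1$ be the least integer with $K^{N-1}\ge\sigma$. I claim that there are points
\[
z_{-1}=x_2>z_0=x_1>z_1>\dots>z_N=0
\]
such that $\ell_j=z_{j-1}-z_j$ and $\ell_1'=\min\{x_1,x_3\}-z_1$ satisfy
\begin{equation}\label{eq:steps}
(1-\tau)\ell_1'>(\sigma-s)\ell_0,\qquad(K^j-\tau)\ell_{j+1}>(\sigma-K^{j-1})\ell_j\quad(1\le j<N).
\end{equation}
Note that $\ell_1=\ell_1'+(x_1-x_3)^+$. Define lengths by imposing equality in \eqref{eq:steps}. Unrolling \eqref{eq:P} gives $\ell_2+\dots+\ell_N=B_K\ell_1$. Since $(1-\tau)P(1)=1+B_K$,
\[
\ell_1'+\ell_2+\dots+\ell_N=A_K\ell_0+B_K(x_1-x_3)^+ .
\]
By \eqref{eq:suf}, this is less than $\min\{x_1,x_3\}$. So we can enlarge the lengths slightly, one after another, and let the last one take up the remainder. This proves the claim.

For $L\in(1,K)$ close to $K$, define
\[
\bar\phi=L^j\ \text{ on }(z_j,z_{j-1})\quad(0\le j\le N),\qquad\bar\phi=v:=\bar\phi(x_3)/K\ \text{ on }(x_2,\infty).
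\]
The point $x_3$ is interior to a step. We have $v=L/K$ if $x_3<x_1$, and $v=1/K$ if $x_1<x_3$. In both cases $\tau<v<1$. Let $\bar u(c)=\int_0^c\bar\phi$.

\emph{Step 2: under $\bar u$, consuming more is strictly unprofitable.} Let $c\ne x$ exhaust the budget, with $c_2\le x_2$, $c_3\le x_3$, and $(c_2,c_3)$ any optimal response under $\bar u$. I show that $G(c)<0$. The first term of \eqref{eq:G} is at most zero, and $s\bar\phi-\tau\ge v-\tau>0$ on $(0,x_3)$. This settles the case $c_2=x_2$.

Otherwise $c_2\in[z_j,z_{j-1})$ for some $0\le j\le N$. Then $c_3\le z_{j+1}$, where $z_{N+1}=0$. For if not, the left derivative of $\bar u$ at $c_3$ would be at most $L^{j+1}<KL^j$, and Agent~2 would gain by moving spending to period 2. Hence
\[
G(c)\le\sum_{i=0}^j(\sigma-sL^i)^+\ell_i-(sL-\tau)\ell_1'-\sum_{i=2}^{\min\{j+1,N\}}(sL^i-\tau)\ell_i .
\]
At $L=K$ the right side is negative for every $j$, by \eqref{eq:steps} and $\sigma\le K^{N-1}$. Fix $L<K$ close enough to $K$ that all these expressions remain negative.

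\emph{Step 3: smoothing.} Choose $a$ with $1<a<\min\{L,rv\}$. As $\beta rv<1$, we have $a/(rv)\in(\beta,1)$. So there is $\gamma>0$ with
\[
\frac{\beta p_2+p_3\gamma}{p_2+p_3\gamma}=\frac a{rv}.
\]
Choose $\rho>0$ so that $[x_3-\rho,x_3+\rho]$ is interior to a step, and let $M=m/\min_tp_t$. Define the increasing concave function
\[
g_n(c)=x_3+\frac\gamma n\bigl(1-e^{-n(c-x_2)}\bigr).
\]
It has $g_n(x_2)=x_3$, $g_n'(x_2)=\gamma$ and $g_n<x_3+\gamma/n$. Also $g_n(x_2-\eta_n)=x_3-\rho$ for a sequence $\eta_n\downarrow0$. Prescribe
\[
\phi_n(x_1)=a,\qquad\phi_n(c)=ve^{-(c-x_2)/n},\qquad\phi_n(g_n(c))=K\phi_n(c),
\]
the last two for $c\in[x_2-\eta_n,M]$.

For large $n$, this specifies $\phi_n$ at one point and on two intervals, all disjoint, with negative derivative on the intervals. The values on the intervals tend uniformly to $v$ and to $Kv=\bar\phi(x_3)$, and $a$ lies strictly inside the jump of $\bar\phi$ at $x_1$. So we can interpolate to a $C^\infty$ function $\phi_n>0$ on $\Rp_+$ with $\phi_n'<0$, in such a way that $\phi_n\to\bar\phi$ boundedly and almost everywhere on $[0,M]$. Then $u_n(c)=\int_0^c\phi_n$ converges uniformly to $\bar u$ on $[0,M]$.

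Under $u_n$, the pairs $(c_2,g_n(c_2))$ with $c_2\in[x_2-\eta_n,M]$ are Agent~2's responses. They cover all $c_1\le x_1$, and all $c_1>x_1$ for which $c_3>x_3-\rho$. On this range, raising $c_1$ raises $\la=\phi_n(c_2)$, and it raises $\theta$ because $g_n$ is concave. By \eqref{eq:U}, $U''<0$ there. Moreover $U'(x_1)=0$ by the choice of $\gamma$.

All other deviations have $c_2\le x_2$ and $c_3\le x_3-\rho$. Suppose that one of them is weakly profitable for infinitely many $n$, and take a limit point $c$. By uniform convergence and continuity of the budget set, $(c_2,c_3)$ is an optimal response under $\bar u$, and $G(c)\ge0$. This contradicts Step~2. So $u_n$ gives a regular rationalization for large $n$.

\subsubsection*{Part 3}
Only necessity remains. I first record a property of $P$.

\begin{lemma}\label{lem:P}
$P$ is positive, continuous and decreasing, and $P(1)-P(\la)\le2P(1)^2(\la-1)$ for $\la\ge1$.
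\end{lemma}

\begin{proof}
Argue by induction on the number of steps in the recursion \eqref{eq:P}. The function
\[
\la P(\la)=\frac{\la}{\la-\tau}\bigl[1+(\sigma-\la)^+P(K\la)\bigr]
\]
is positive, continuous and decreasing. In particular $KP(K\la)\le P(\la)$. It suffices to show $-P'\le2P^2$ away from the finitely many kinks. For $\la>\sigma$ we have $-P'=P^2$. For $\la<\sigma$, differentiate \eqref{eq:P} and use the induction hypothesis at $K\la$:
\begin{align*}
-(\la-\tau)P'(\la)&=P(\la)+P(K\la)-(\sigma-\la)KP'(K\la)\\
&\le2P(\la)\bigl[1+(\sigma-\la)P(K\la)\bigr]=2(\la-\tau)P(\la)^2.\qedhere
\end{align*}
\end{proof}

Take a rationalization, with its $K=\phi(x_3)/\phi(x_2)>1$, and write $A=A_K$ and $B=B_K$. Let $\bar c=m/p_1$. The hypothesis says that $x_2-\bar c\ge5(\bar c-x_1)$, and it implies $\tau<1/6$. Normalize $\phi(\bar c)=1$, so that $\phi(x_3)=K\phi(x_2)<K$. Let $E=\int_{x_1}^{\bar c}(\phi-1)\ge0$.

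For $\la\ge1$, consider the deviation that induces $c_2=C(\la)\le\bar c$ and $c_3=C(K\la)\le x_3$. It has $c_1\le\bar c$ and
\[
c_1-x_1\ge\tau(x_2-\bar c)\ge5\tau(\bar c-x_1).
\]
As $\phi$ is decreasing, $\int_{x_1}^{c_1}(\phi-1)\ge5\tau E$. Using $\da\le1$ in \eqref{eq:G},
\begin{equation}\label{eq:dev}
0\ge5\sigma E+\int_0^{x_2}\mathbf 1_{\{\phi\le\la\}}(\sigma-s\phi)-\int_0^{x_3}\mathbf 1_{\{s\phi\le\la\}}(s\phi-\tau).
\end{equation}

The next step averages these inequalities over $\la$. Let $\Pi(\la)=P(\max\{\la,1\})$ for $0<\la\le K\sigma$, and $\Pi(\la)=0$ for $\la>K\sigma$. This function is nonincreasing and left-continuous. So $\Pi(\la)=\pi([\la,\infty))$ for a positive measure $\pi$ on $[1,K\sigma]$ of mass $P(1)$. Put
\[
h(\la)=\Pi(\la)(\sigma-s\la)=P(\max\{\la,1\})(\sigma-s\la)^+ .
\]
Then $h$ is nonnegative and nonincreasing, it is strictly decreasing on $(0,1]$, and $h(1)=A$, $h(K)=B$. Moreover,
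\begin{equation}\label{eq:dual}
\Pi(s\la)(s\la-\tau)\le1+h(\la)\qquad\text{for all }\la>0 .
\end{equation}
For $s\la\ge1$ this follows from \eqref{eq:P} at $s\la$. For $s\la<1$ the left side is at most $P(1)(1-\tau)=1+h(K)\le1+h(\la)$.

Integrating \eqref{eq:dev} against $\pi$ and applying \eqref{eq:dual} on $(0,x_3)$ gives
\begin{equation}\label{eq:key}
x_3\ge5\sigma P(1)E+\int_{x_3}^{x_2}h(\phi).
\end{equation}
On $(x_3,x_1)$ we have $\phi<K$, so $h(\phi)\ge B$. On $(\bar c,x_2)$ we have $\phi<1$, so $h(\phi)>A$. On $(x_1,\bar c)$, Lemma~\ref{lem:P} gives
\[
A-h(\phi)\le(\sigma-s)\bigl[P(1)-P(\phi)\bigr]+P(1)s(\phi-1)\le P(1)(2A+1)(\phi-1).
\]
Therefore
\[
x_3>A(x_2-x_1)+B(x_1-x_3)+(5\sigma-2A-1)P(1)E .
\]
If $A\le2\sigma$, the last term is nonnegative and \eqref{eq:suf} holds. If $A>2\sigma$, then \eqref{eq:key} gives
\[
x_3\ge A(x_2-\bar c)>\tfrac53\sigma(x_2-x_1)>\frac{\sigma}{1-\tau}(x_2-x_1).
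\]
Since $A_{K'}\to\sigma/(1-\tau)$ and $B_{K'}\to0$ as $K'\to\infty$, inequality \eqref{eq:suf} then holds for large $K'$. \qed

\subsection{Proof of Theorem~\ref{thm:nofinite}}
At $p^*$ we have $\sigma=1.1$ and $\tau=0.01$. For $t\in(2,6)$ and $y\in(0,1)$, the path $x(t,y)=(y+t,\,y+t+1,\,y)$ satisfies the hypotheses of Theorem~\ref{thm:cardinal}(3). So it is rationalizable if and only if
\[
y>\Phi(t):=\inf_{K>1}\,(A_K+tB_K).
\]
I show that $\Phi<1$, and that $\Phi$ is affine on infinitely many intervals, with different slopes.

\emph{Step 1: a formula for $\Phi$.} Write $B(s)=B_{1/s}$. Unrolling \eqref{eq:P},
\[
B(s)=(\sigma-1)\sum_{n\ge1}b_n(s),\qquad b_n(s)=\frac{s^n}{1-\tau s^n}\prod_{j=1}^{n-1}\frac{(\sigma s^j-1)^+}{1-\tau s^j}.
\]
Each $b_n$ is a product of nonnegative, nondecreasing, convex functions on $[0,1]$, and so has these properties itself. The series converges at $s=1$. Thus $B$ extends to a continuous, strictly increasing, convex function on $[0,1]$.

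We have $b_n(1)=(\sigma-1)^{n-1}/(1-\tau)^n$ and
\[
\frac{b_n'(1)}{b_n(1)}=\frac1{1-\tau}\Bigl[n+\binom n2\frac{\sigma-\tau}{\sigma-1}\Bigr].
\]
Let $\kappa=2-\sigma-\tau=0.89$. Summing, with monotone convergence for the difference quotients,
\begin{equation}\label{eq:B1}
B(1)=\frac{\sigma-1}\kappa,\qquad B'_-(1)=\frac{2(\sigma-1)(1-\tau)}{\kappa^3}.
\end{equation}
Put $q=\sigma+(1-\tau)t$, which ranges over $(3.08,7.04)$. Since $(1-\tau)A_K=(\sigma-s)(1+B(s))$,
\[
(1-\tau)\Phi(t)=\min_{s\in[0,1]}f_q(s),\qquad f_q(s)=\sigma-s+(q-s)B(s).
\]
By \eqref{eq:B1}, $f_q(1)<0.8$. In particular $\Phi<1$.

\emph{Step 2: the minimization is convex.} The function $(q-s)b_1(s)$ has second derivative $2(q\tau-1)/(1-\tau s)^3\in(-3,0)$. On $[0,1/\sigma]$ all other terms vanish, so $f_q$ is concave there. As $f_q(0)=\sigma>f_q(1)$, the minimum is attained in $[1/\sigma,1]$.

Because $q\ge3$, the function $\psi(s)=(q-s)s^2$ is nonnegative, nondecreasing and convex on $[0,1]$. Hence $(q-s)b_n(s)$ is convex for $n\ge2$. On $(1/\sigma,1)$ we have $(q-s)b_2(s)=\psi(s)(\sigma s-1)\omega(s)$, where $\omega\ge1$ is nondecreasing and convex. Its second derivative is at least
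\[
2\sigma\psi'(s)=2\sigma s(2q-3s)\ge6,
\]
which outweighs that of the first term. So $f_q$ is convex on $[1/\sigma,1]$.

\emph{Step 3: infinitely many faces.} Let $s_j=\sigma^{-1/j}$ for $j\ge2$. The term $b_{j+1}$ vanishes to the left of $s_j$ and has positive right derivative at $s_j$. All other terms are convex, so $0<B'_-(s_j)<B'_+(s_j)$. By Step~2, $s_j$ minimizes $f_q$ whenever the one-sided derivatives $-1-B(s_j)+(q-s_j)B'_\pm(s_j)$ enclose zero. This happens when $q$ lies in the nondegenerate interval
\[
I_j=\Bigl[s_j+\frac{1+B(s_j)}{B'_+(s_j)},\ s_j+\frac{1+B(s_j)}{B'_-(s_j)}\Bigr].
\]
As $j\to\infty$, convexity and \eqref{eq:B1} show that both endpoints tend to
\[
1+\frac{\kappa^2}{2(\sigma-1)}=4.9605 .
\]
So $I_j\subset(3.08,7.04)$ for large $j$. On the corresponding interval of values of $t$, the function $\Phi$ is affine with slope $B(s_j)$. These slopes are distinct.

\emph{Step 4.} Suppose the set in the theorem is definable. Then so is
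\[
\Phi(t)=\inf\{y\in(0,1):(x(t,y),p^*)\in\EQ\}.
\]
So too is the set of numbers $b$ such that $\Phi$ is affine with slope $b$ on some open interval. This set is infinite by Step~3. It is countable, since different slopes require disjoint intervals. A finite union of points and intervals cannot be countably infinite. \qed

\subsection{Proof of Theorem~\ref{thm:long}}
I use the following Markov equilibrium. Let $V_T(w)=u(w/p_T)$. Given $V_{t+1}$, let $S_t(w)$ be the largest maximizer over $S\in[0,w]$ of
\[
u\bigl((w-S)/p_t\bigr)+\beta\da V_{t+1}(S),
\]
and let $M_t(w)$ be the maximum. Define
\begin{equation}\label{eq:V}
V_t(w)=u\bigl((w-S_t(w))/p_t\bigr)+\da V_{t+1}(S_t(w))=M_t(w)+(1-\beta)\da V_{t+1}(S_t(w)).
\end{equation}

By induction, each $V_t$ is increasing and right-continuous. Indeed, if $V_{t+1}$ is, then it is upper semicontinuous, so $S_t$ exists. Strict concavity of $u$ makes $S_t$ nondecreasing, so $V_t$ is increasing by \eqref{eq:V}. If $w_n\downarrow w$, then $S_t(w_n)$ decreases to some $S\ge S_t(w)$. By right-continuity of $V_{t+1}$, this $S$ is optimal at $w$. Hence $S=S_t(w)$, and $V_t$ is right-continuous. The strategies $S_t$ form a subgame-perfect equilibrium.

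\begin{lemma}\label{lem:prepend}
Consider a game in which $u$ is $C^\infty$ with $u''<0$. Suppose that $V=V_1$ is $C^\infty$ near $m>0$, with $V'(m)>0$. Add $k\ge1$ initial periods, each with price $\ep$. One can modify $u$, at consumption levels unaffordable in the original game, so that the following holds for small $\ep$.

For some initial wealth, the equilibrium has positive consumption in the added periods and leaves wealth $m$ to the original game. If also $\da=1$, $k\ge2$ and $V''(m)>0$, then consumption is higher in period $k$ than in period $k-1$.
\end{lemma}

\begin{proof}
Keep $u'$ unchanged up to $(m+1)/\min_tp_t$, and let $u'(c)=\alpha e^{-c}$ for all $c$ beyond some larger number $c^0$, with $\alpha>0$ small. After adding a constant, $u(c)=-\alpha e^{-c}$ for $c\ge c^0$. Near $m$, the function $V$ changes only by a constant.

Work backwards through the added periods. Suppose the continuation value $W$ facing an added agent is increasing. Suppose also that, as $\ep\to0$, it converges in $C^\infty$ on $[m-3\eta,m+3\eta]$ to a function with positive derivative. Both statements hold for $W=V$. With wealth $w\in[m-\eta,m+\eta]$, the agent maximizes $u(c)+\beta\da W(w-\ep c)$.

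For small $\ep$, any $c\ge2\eta/\ep$ is worse than $\eta/\ep$. It gains at most $\alpha e^{-\eta/\ep}$, and it loses at least $\beta\da[W(w-\eta)-W(w-2\eta)]$, which is bounded away from zero. On $[0,c^0]$ the objective is increasing. On $[c^0,2\eta/\ep]$ its derivative has the sign of
\[
\log\alpha-c-\log\bigl(\ep\beta\da W'(w-\ep c)\bigr),
\]
which is strictly decreasing in $c$ and changes sign. So the optimum is unique. In terms of savings $S$, consumption and wealth are
\begin{equation}\label{eq:param}
c(S)=\log\frac{\alpha}{\ep\beta\da W'(S)},\qquad w(S)=S+\ep c(S).
\end{equation}
The new value satisfies $\widetilde W(w(S))=\da W(S)-\ep\beta\da W'(S)$. The map $w(\cdot)$ tends to the identity in $C^\infty$. So $\widetilde W$ tends to $\da\lim W$ in $C^\infty$ on $[m-\eta,m+\eta]$, and the induction continues. The required initial wealth is obtained by applying the $k$ maps $w(\cdot)$ in turn, starting from $m$.

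If $\da=1$ and $V''(m)>0$, the first step gives
\[
\widetilde W'(w(m))=V'(m)\,\frac{V'(m)-\ep\beta V''(m)}{V'(m)-\ep V''(m)}>V'(m).
\]
By \eqref{eq:param}, Agent $k-1$ consumes less than Agent $k$.
\end{proof}

\emph{Part 1.} Take a two-period game with prices $(1,1)$, $\beta=1/2$ and $\da=1$. Let $g(c)=1+(c-2)+5(c-2)^2$. Choose a smooth $\phi>0$ with $\phi'<0$ such that, for $c$ near $2$, $\phi(c)=e^{2-c}$ and $\phi(g(c))=2\phi(c)$. At wealth $c+g(c)$ the consumer chooses $(c,g(c))$, so
\[
V'(c+g(c))=\phi(c)\,\frac{1+2g'(c)}{1+g'(c)}.
\]
Hence $V'(3)=3/2$ and $V''(3)=1/2$. Lemma~\ref{lem:prepend} with $k=T-2$ yields a dataset in $\EQ_T$ with $p_{k-1}=p_k$ and $x_{k-1}<x_k$. But at equal prices \eqref{eq:foc} requires $u'(x_{k-1})<u'(x_k)$, that is, $x_{k-1}>x_k$.

\emph{Part 2.} Let the last three periods have $x=(2,4,1)$ and $p=(8,4,1)$. Precede them by large decreasing consumption levels, at small increasing prices. Extend a solution of \eqref{eq:foc} backwards, using any $\mu_t\in(0,1)$. The resulting marginal utilities are ranked strictly oppositely to consumption, so this dataset and all nearby ones are in $\FOC_T$. The last three periods of a subgame-perfect outcome form an outcome of the three-period game. Since \eqref{eq:nec} fails strictly, no nearby dataset is in $\EQ_T$.

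\emph{Part 3.} Let $Z$ be the set of $x\in\Rp^3_{++}$ such that $(x,p^*)$ makes up the last three periods of a dataset in $\EQ_T$. If $\EQ_T$ is definable, so is $Z$. By subgame perfection, $x\in Z$ implies $(x,p^*)\in\EQ$.

Conversely, if $(x(t,y),p^*)\in\EQ$, then the proof of Theorem~\ref{thm:cardinal} provides a regular rationalization. By continuity of Agent~1's payoff and the implicit function theorem, $S_1$ is smooth near $m$. By \eqref{eq:V}, $V_1$ is then smooth near $m$, with $V_1'(m)\ge M_1'(m)=\phi(x_1)/p_1>0$. Lemma~\ref{lem:prepend} gives $x(t,y)\in Z$. So $\Phi$ is definable from $Z$, which the proof of Theorem~\ref{thm:nofinite} rules out. \qed

\subsection{Proof of Theorem~\ref{thm:np}}
The two weak orders are a certificate, so the problem is in NP. For hardness, take an instance of 3-SAT and build a directed graph whose vertices come in pairs $\{v,\bar v\}$. Each variable contributes a pair, its two literals. Each occurrence of a literal $l$ in a clause contributes a pair $\{o,\bar o\}$ and two edges, $l\to\bar o$ and $\bar o\to l$. The three vertices $o$ of each clause are joined in a directed triangle.

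Call a set $Z$ of vertices \emph{good} if it meets every cycle and contains at most one vertex of each pair. A good set exists if and only if the formula is satisfiable. Given a satisfying assignment, take the true literals, the vertices $o$ whose literal is true, and the vertices $\bar o$ whose literal is false. Conversely, a good set contains some $o$ from each triangle. It then omits $\bar o$, and so contains the literal of $o$. Making the literals in $Z$ true satisfies every clause.

Let $X_1$ be the set of pairs and let $|X_2|=4$. Label the four outcomes with first coordinate $\{v,\bar v\}$ as $y_v,z_v,y_{\bar v},z_{\bar v}$. For each vertex $v$, include an observation with choice $y_v$ and budget
\[
B^v=\{y_v,z_{\bar v}\}\cup\bigcup_{w:\,v\to w}\{y_w,z_w\}.
\]
A vertex and its successors all lie in different pairs, so the displayed two-element sets are the sections of $B^v$. Each first-period action is chosen exactly twice.

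Suppose the data are rationalizable. Then $y_v\succsim_2z_{\bar v}$ for every $v$. Let $Z=\{w:z_w\succ_2y_w\}$. If both $w$ and $\bar w$ were in $Z$, we would have
\[
z_w\succ_2y_w\succsim_2z_{\bar w}\succ_2y_{\bar w}\succsim_2z_w,
\]
which is impossible. If $v\to w$ and $w\notin Z$, then $y_w$ is optimal for Agent~2 in its section of $B^v$, so $y_v\succ_1y_w$. Hence no cycle avoids $Z$, and $Z$ is good.

Now suppose $Z$ is good. Enlarge it to contain exactly one vertex of each pair. For $w\in Z$, let $y_{\bar w}\succ_2z_w\succ_2y_w\succ_2z_{\bar w}$. In $B^v$, Agent~2 then selects $y_v$ from its section. From $\{y_w,z_w\}$ she selects $z_w$ if $w\in Z$, and $y_w$ otherwise. Let $\succ_1$ rank first the $y_v$ with $v\in Z$, then the other $y_v$ in a topological order of the graph with $Z$ removed, and last all the $z_v$. Then $y_v$ is Agent~1's unique choice in $B^v$, for every $v$. \qed

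\end{document}
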